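\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhat}{\widehat f}
\newcommand{\gtil}{\widetilde g}

\begin{document}

\begin{center}
{\bf\LARGE Minimax Rates for Prediction with Helper Covariates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider prediction problems in which responses are scarce, while a large unlabeled sample records helper covariates that are unavailable at test time. A teacher class predicts the response from all covariates, and the goal is to find a good member of a student class that uses the standard covariates alone. We determine the distribution-free minimax excess risk of this problem, up to logarithmic factors, for every pair of classes that meets simple non-degeneracy conditions. For classification with $m$ labels, it is the sum of the oracle risk, a term due to noise that no teacher explains, and $\Gamma_m/m$. Here $\Gamma_m$ is the largest Rademacher complexity of the student class on a set of at most $m$ points shattered by the teacher class. Two empirical risk minimizations attain this rate. For least squares over a convex class, the answer has the same form, with an offset complexity. These results identify when the oracle risk is attainable, and when helpers improve the rate from $m^{-1/2}$ to nearly $m^{-1}$. They also show that the student can succeed when neither class is learnable on its own. The main tool is a strengthening of the $\eps$-net theorem: the held-out mistakes of any hypothesis that fits the training data split into polylogarithmically many shattered sets.
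\end{abstract}

\section{Introduction}

Many datasets contain measurements that are informative about a response but cannot be used by the deployed predictor. Examples include follow-up records in medicine, intermediate outcomes in forecasting, and machine-generated labels. Xia and Wainwright~\cite{XW} call them \emph{helper covariates}. In their set-up, a small sample contains a standard covariate $X$, a helper $W$ and a response $Y$, while a large sample contains only $(X,W)$. Their method, \texttt{PAST}, first fits a \emph{teacher} that predicts $Y$ from $(X,W)$. It then fits a \emph{student}, a function of $X$ alone, to the teacher's pseudo-responses.

They bound the student's error by the sum of two quantities: the oracle risk, which is what a fully labeled sample would give, and the error of the pseudo-responses. They also exhibit problems in which the method does worse than ignoring the helpers. This leaves open how much the helpers are worth to the \emph{best} procedure. In particular, one would like to know how many labels are needed to reach the oracle risk, and whether the teacher's error has to be paid at all.

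We answer these questions for an arbitrary student class $\F$ and teacher class $\G$, with no assumptions on the covariate distribution. Consider classification with $m$ labeled and $n$ unlabeled samples. Let $\F$ have VC dimension $d$, and suppose that some member of $\G$ has error at most $\eta$. Theorem~\ref{thm:cl} shows that, up to logarithmic factors and outside degenerate cases, the minimax excess risk is
\begin{equation}\label{eq:informal}
\min\Big\{1,\sqrt{\frac dn}\Big\}+\min\Big\{\eta,\sqrt{\frac{d\eta}{m}}\Big\}
+\frac1m\sup_{\substack{S\text{ shattered by }\G\\ |S|\le m}}\E\sup_{f\in\F}\sum_{(x,w)\in S}\eps_{x,w}f(x).
\end{equation}
Theorem~\ref{thm:sq} gives the counterpart for least squares. Thus the overall accuracy of the teacher does not determine the cost of learning it. That cost is the complexity of the student on the sets where the teacher class is unconstrained.

\subsection{Why do shattered sets appear?}

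One direction is intuitive. Place mass of order $1/m$ on each point of a set shattered by $\G$, and label these points at random. Most of their labels are never observed, and the unlabeled data say nothing about them. The best student profits from these labels by an amount that is a Rademacher complexity.

The converse is the main contribution of this paper. Once the pseudo-responses are corrected on held-out labels, the student's error is controlled by its Rademacher complexity on the teacher's held-out \emph{mistakes}. Classical theory bounds the number of these mistakes. Theorem~\ref{thm:st} describes their structure: with high probability, the mistakes of every hypothesis that fits the training data form a union of $O(\log^2m)$ shattered sets. This holds for every class, including those of infinite VC dimension.

\subsection{Related work}

Training with variables that are absent at test time goes back to Vapnik and Vashist~\cite{VV}, who called them privileged information. A central motivation was to accelerate learning from $m^{-1/2}$ to $m^{-1}$; see also~\cite{PV,LP}. Sharoni and Sabato~\cite{SS} corrected the analysis of privileged empirical risk minimization, and found that its guarantee improves on the usual one only when the privileged class is not much larger than $\F$. That analysis involves no unlabeled data.

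For the semi-supervised problem, Su, Zhou and Huang~\cite{SZH} recently obtained minimax rates when both conditional means are H\"older smooth and the noise level is fixed. The dependence on $m$ is then the better of the two separate regression rates. Our models restrict the error of the best teacher instead of the conditional mean, and they allow arbitrary classes.

The correction that we use for classification is not new. It is the doubly robust loss of~\cite{RRZ,PPI,Zhu}, and Foster and Syrgkanis~\cite{FS} give general upper bounds for losses of this kind in terms of the nuisance error. We show that it is nearly minimax optimal for every pair of classes, including pairs for which the nuisance error does not tend to zero.

The closest combinatorial result is due to Hu and Peale~\cite{HP}. They consider labels generated by one class and a benchmark given by another, with no helpers, no unlabeled data and unrestricted outputs. They show that excess risk $\alpha$ requires between $\Omega(d_*/\alpha)$ and $\widetilde O(d_*/\alpha^2)$ samples, where $d_*$ is the size of the largest set shattered by both classes. For procedures that have unlabeled data and return a member of $\F$, the last term in~\eqref{eq:informal} locates each pair within this range. Ben-David and Urner~\cite{BU} found a dichotomy between fast and slow rates for arbitrary deterministic labels; Corollary~\ref{cor:tri} gives its analogue for every teacher class.

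Our proofs draw on $\eps$-nets~\cite{HW}, on partial concept classes~\cite{AHHM,BCT}, and on the offset Rademacher complexity of Liang, Rakhlin and Sridharan~\cite{LRS}. Specific debts are noted where they occur.

\paragraph{Notation:} We write $z=(x,w)$, and regard a function of $x$ as a function of $z$ when convenient. The variables $\eps_i$ are independent uniform signs, and $[m]=\{1,\dots,m\}$. The symbols $c,C,\lesssim,\gtrsim,\asymp$ involve universal constants only. We assume the usual measurability of suprema, and that all minima are attained.

\paragraph{Organization:} Section~\ref{sec:main} sets up the problem and states the results, along with three illustrative ensembles. Section~\ref{sec:disc} discusses what remains open. The appendices contain the proofs.

\section{Minimax theory for surrogate-aided prediction}\label{sec:main}

We define the minimax risk in Section~\ref{sec:setup} and describe the procedure in Section~\ref{sec:alg}. Sections~\ref{sec:cl} and~\ref{sec:ens} treat classification, and Section~\ref{sec:sq} treats least squares. Section~\ref{sec:st} states the structural result behind both upper bounds.

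\subsection{Teachers, students and the minimax risk}\label{sec:setup}

Let $Z=(X,W)$ take values in $\mathcal X\times\mathcal W$, and let $P$ be the law of $(Z,Y)$. We observe $m$ independent copies of $(Z,Y)$, where $m\ge2$ is even, and $n\ge m$ further independent copies of $Z$. We allow $n=\infty$. In that case the law of $Z$ is known, unlabeled averages become expectations, and the terms involving $n$ are dropped from our bounds.

The student class $\F$ consists of functions of $x$, and the teacher class $\G$ consists of functions of $z$. Given a loss $\ell$, put $L(f)=\E\,\ell(f(X),Y)$ and $\Ex(f)=L(f)-\min_{\F}L$. For a model $\mathcal P$, the minimax excess risk is
\[
\MM=\inf_{\fhat}\,\sup_{P\in\mathcal P}\E\,\Ex(\fhat).
\]
The infimum runs over all procedures, possibly randomized, that return a member of $\F$, as \texttt{PAST} does. We point out the lower bounds that also hold for \emph{improper} procedures, which may return any function of $x$. We study two models.

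\begin{description}
\item[Classification:] Responses, students and teachers take values in $\{-1,1\}$, and $\ell$ is the zero-one loss. For $\eta\in[0,1]$, the model contains every law such that $P(g^*(Z)\ne Y)\le\eta$ for some $g^*\in\G$.
\item[Least squares:] Responses and teachers take values in $[-1,1]$, the class $\F$ is convex with values in $[-\frac12,\frac12]$, and $\ell$ is the square loss. For $\sigma\in(0,1]$, the model contains every law such that $|Y-g^*(Z)|\le\sigma$ almost surely for some $g^*\in\G$.
\end{description}
Neither model requires $\F$ to contain a good predictor.

\subsection{Surrogate training with a correction}\label{sec:alg}

For classification we use the following procedure, in which $P_n$ denotes the average over the unlabeled sample.

\medskip\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1}
\begin{enumerate}
\item Split the labeled indices uniformly at random into halves $T$ and $V$.
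\item Let $\gtil\in\G$ be any minimizer of the number of errors on $T$, and let $M=\{i\in V:\gtil(Z_i)\ne Y_i\}$.
\item Return a minimizer $\fhat\in\F$ of
$\displaystyle P_n\,\ell\big(f(X),\gtil(Z)\big)+\frac4m\sum_{i\in M}\ell\big(f(X_i),Y_i\big)$.
\end{enumerate}}}\medskip

The student is trained on the pseudo-responses together with the teacher's held-out mistakes, which carry their true labels and a larger weight. Up to a constant, this objective is the doubly robust estimate of $L(f)$. The procedure has no tuning parameters and does not use $\eta$.

\subsection{Minimax rates for classification}\label{sec:cl}

Our bounds involve two measures of complexity.

\paragraph{Complexity of the student:} For a finite family of points $S=(z_i)_{i\in I}$, define
\[
R(S)=\E\sup_{f\in\F}\sum_{i\in I}\eps_if(x_i).
\]
This quantity is monotone and subadditive in the index set. Let $d\in[1,\infty]$ be the VC dimension of $\F$, and put $\rho(t)=\min\{t,\sqrt{dt}\}$. The standard chaining bound gives $R(S)\lesssim\rho(|I|)$; see~\cite[Chapter 5]{Wai}.

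\paragraph{Joint complexity:} The interaction between the two classes is measured by
\[
\Gamma_m=\sup\big\{R(S):\ S\subseteq\mathcal X\times\mathcal W\text{ is shattered by }\G,\ |S|\le m\big\}.
\]
Let $D$ be the VC dimension of $\G$. If there is no helper and $\F$ contains all functions, then $\Gamma_m=\min\{D,m\}$. If $\mathcal W$ is infinite and $\G$ contains all functions, then $\Gamma_m\asymp\rho(m)$. So $\Gamma_m/m$ includes the realizable rate $D/m$ and the agnostic rate $\sqrt{d/m}$ as extreme cases.

We call the helper \emph{active} if there is some $g_0\in\G$ such that $g_0(x,\cdot)$ takes both values for every $x$. For example, this holds if $W$ is a noisy label and $\G$ contains the rule that copies it.

\begin{theorem}\label{thm:cl}
Consider the classification model with arbitrary classes $\F$ and $\G$.
\begin{enumerate}
\item[(a)] For every law in the model, Algorithm 1 satisfies
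\[
\E\,\Ex(\fhat)\lesssim\underbrace{\frac{\rho(n)}n}_{\text{Oracle risk}}+\underbrace{\frac{\rho(\eta m)}m}_{\text{Unexplained noise}}+\underbrace{\frac{\Gamma_m\log^2m}{m}}_{\text{Unknown teacher}}.
\]
\item[(b)] If the helper is active, then
\[
\MM\gtrsim\frac{\rho(n)}n+\frac{\rho(\eta m)}m+\frac{(\Gamma_m-1)_+}{m\log m}.
\]
The third term is a lower bound even if the helper is not active. The first two are lower bounds for improper procedures as well.
\end{enumerate}
\end{theorem}
\noindent See Appendix~\ref{app:cl} for the proof.

The proof also gives a simpler bound that applies when step 2 uses any rule to produce a binary teacher from $T$. If that teacher has expected error $\bar\eta$, then
\begin{equation}\label{eq:any}
\E\,\Ex(\fhat)\lesssim\frac{\rho(n)}n+\frac{\rho(\bar\eta m)}m.
\end{equation}
Since $\bar\eta\le1$, even a useless teacher preserves the labeled-only rate $\rho(m)/m$.

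\paragraph{How many labels give the oracle risk?} If the teacher class is rich in the helper variable, the rate depends only on the two VC dimensions, and the logarithms can be removed.

\begin{corollary}\label{cor:dim}
Suppose that $D<\infty$, and that the members of $\G$ that depend only on $w$ shatter at least $\max\{3,D/2\}$ helper values. Then
\[
\MM\asymp\frac{\rho(n)}n+\frac{\rho(\min\{m,\ \eta m+D\})}{m},
\]
and the lower bound holds for improper procedures as well.
\end{corollary}

For $d\le D\le m$, this is the risk of a supervised learner with
\[
\min\{n,\ m/\eta,\ m^2/D\}
\]
labels. In the noiseless case, order $\sqrt{Dn}$ labels are therefore necessary and sufficient for the oracle risk. By comparison, order $D\sqrt{n/d}$ labels are needed before the teacher's own error $D/m$ falls to that level.

\paragraph{When is learning accelerated?} Let $\Delta$ be the largest size of a set that is shattered by $\G$ and on which some two members of $\F$ disagree at every point. Let $d_*\le\Delta$ be the largest size of a set shattered by both classes.

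\begin{corollary}\label{cor:tri}
Let $\eta=0$ and $n=\infty$. Every pair $(\F,\G)$ falls into exactly one of three cases:
\begin{enumerate}
\item[(i)] $\Delta<\infty$, and $\MM\lesssim\Delta\log^2(m)/m$;
\item[(ii)] $\Delta=\infty$ and $d_*<\infty$, and $m^{-1/2}\lesssim\MM\lesssim\sqrt{d_*/m}\,\log^2m$;
\item[(iii)] $d_*=\infty$, and $\MM\gtrsim1$.
\end{enumerate}
The lower bounds hold for improper procedures as well.
\end{corollary}
\noindent Both corollaries are proved in Appendix~\ref{app:cor}.

\subsection{Intuition from three ensembles}\label{sec:ens}

The following examples all have $\eta=0$. The calculations are in Appendix~\ref{app:ens}.

\subsubsection{Can the student succeed when the teacher fails?}\label{ens:grid}

Let $\mathcal X=[k]^2$, and let $\F$ consist of the classifiers that are nondecreasing in both coordinates. The helper $W\in\{-1,1\}$ is a machine-generated label that is flipped on an unknown region. The teachers are $g(x,w)=w\,h(x)$, where $h$ is nondecreasing in $x_1$ and nonincreasing in $x_2$. Then $d=D=k$, whereas $\Gamma_m\asymp\sqrt{\min\{k,m\}}$.

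Take $k=m$ and $n=m^2$. Neither class can be learned from $m$ labels, so in the worst case even the doubly robust bound~\eqref{eq:any} is of constant order. Nevertheless, the minimax risk is $m^{-1/2}$ up to logarithms, and Algorithm 1 attains it.

\subsubsection{Is the correction needed?}\label{ens:past}

Let $\mathcal X$ be a single point, let $\F$ contain both constants, and let $\G$ contain all labelings of $D$ helper values, where $3\le D\le m$. For $n=\infty$, Corollary~\ref{cor:dim} gives $\MM\asymp\sqrt D/m$. Uncorrected pseudo-labeling, with a teacher that minimizes the empirical error, can have excess risk of order $D/m$.

\subsubsection{Is a logarithm needed?}\label{ens:log}

Let $\mathcal X=\mathcal W=[k]$. The students are the $k$ functions that are positive at exactly one $x$. The teachers are the labelings with at most one negative entry in each row $\{x\}\times\mathcal W$. Then $\Gamma_m\le2$, but $\MM\gtrsim\log(m)/m$ for a suitable $m\asymp k^2\log k$, even when $n=\infty$. Hence at least one logarithm in Theorem~\ref{thm:cl}(a) is necessary, whatever the procedure.

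\subsection{Minimax rates for least squares}\label{sec:sq}

For real responses, shattered sets are replaced by cubes, and the Rademacher complexity by its offset version.

\paragraph{Cubes:} We say that $g$ \emph{fits} $(z,y)$ if $|g(z)-y|\le\sigma$. Consider a finite family $(z_i,a_i,b_i)_{i\in I}$, where $a_i,b_i$ are response values and points may repeat. It is a \emph{cube} if, for every choice of $y_i\in\{a_i,b_i\}$, some $g\in\G$ fits all the pairs $(z_i,y_i)$. Its \emph{gaps} are the numbers $|a_i-b_i|$. Every subfamily of a cube is a cube. In classification we take $\sigma=0$, so that a cube with nonzero gaps is a shattered set.

\paragraph{Offset complexity:} For points $x_i$ and levels $\gamma_i\ge0$, consider
\begin{equation}\label{eq:offset}
\sup_{f_0\in\F}\E\sup_{f\in\F}\sum_{i\in I}\Big\{\eps_i\gamma_i(f-f_0)(x_i)-(f-f_0)^2(x_i)\Big\}.
\end{equation}
Let $\Psi_n$ be its supremum over families of at most $n$ points, with all levels equal to one. Let $\Lambda_m$ be its supremum over cubes with $|I|\le m$, with levels equal to the gaps.

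\paragraph{Procedure:} Split the labels as before, and let $\gtil\in\G$ be any function that fits all the pairs indexed by $T$. Write $\xi=Y-\gtil(Z)$ and $\gamma=\max\{|\xi|,\sigma\}$, and let $[t]_a$ be the projection of $t$ onto $[-a,a]$. With $P_V$ denoting the average over $V$, define
\begin{equation}\label{eq:tour}
Q(f,f')=P_n\big\{(f-\gtil)^2-(f'-\gtil)^2\big\}-2P_V\big\{\xi\,[f-f']_{2\gamma}\big\},
\qquad \fhat\in\arg\min_{f\in\F}\sup_{f'\in\F}Q(f,f').
\end{equation}
Without the clipping, this would minimize the doubly robust loss. The device of comparing candidates through truncated differences is borrowed from robust regression~\cite{AC}.

For the lower bound, we call the pair $(\F,\G)$ \emph{anchored} if two conditions hold. First, there are conclusive helper values $w_+$ and $w_-$, meaning that $g(x,w_\pm)=\pm1$ for all $g\in\G$ and all $x$. Second, all members of $\F$ agree at some point $x_0$.

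\begin{theorem}\label{thm:sq}
Consider the least-squares model with an arbitrary teacher class $\G$.
\begin{enumerate}
\item[(a)] For every law in the model, the estimate~\eqref{eq:tour} satisfies
\[
\E\,\Ex(\fhat)\lesssim\frac{\Psi_n}n+\frac{\Lambda_m\log^5(m/\sigma)}{m}.
\]
\item[(b)] If the pair is anchored, then
\[
\MM\gtrsim\frac{\Psi_n}{n\log n}+\frac{\Lambda_m}{m\log m}.
\]
\end{enumerate}
\end{theorem}
\noindent See Appendix~\ref{app:sq} for the proof.

There is no separate noise term, because any points carry a cube with gaps $\sigma$. By convexity, part (a) also bounds $\E\|\fhat-f^*\|_2^2$, where $f^*$ is the risk minimizer in $\F$.

As an illustration, take $1$-Lipschitz students on $[0,1]$ and $1$-Lipschitz teachers on $[0,1]^q$. A cube has $O_q(\gamma^{-q})$ gaps exceeding $\gamma$ whenever $\gamma\ge4\sigma$. The usual entropy integral bounds~\eqref{eq:offset} by $Cs^{1/3}\gamma^{4/3}$ for $s$ points with levels at most $\gamma$. Summing over dyadic scales gives, up to logarithms and constants depending on $q$, the upper bound
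\[
n^{-2/3}+(\sigma^2/m)^{2/3}+m^{-\min\{1,\ \frac23+\frac4{3q}\}}.
\]
For $q=4$, the last term is the parametric rate $1/m$. In contrast, the teacher's worst-case squared error is at least of order $m^{-1/2}$, and the labeled-only rate is $m^{-2/3}$.

\subsection{The structure of a teacher's mistakes}\label{sec:st}

Suppose that the response space can be partitioned into $K$ cells of diameter at most $\sigma$. We can take $K=2$ for classification and $K=\lceil2/\sigma\rceil$ for least squares. Fix pairs $(z_i,y_i)_{i\in[m]}$ that are all fitted by some $g^*\in\G$, and let $T\subset[m]$ be a uniformly random subset of size $m/2$. For $g\in\G$, define
\[
M(g)=\{i\in[m]:|g(z_i)-y_i|>2\sigma\},\qquad r(g)=\#\{i\in T: g\text{ does not fit }(z_i,y_i)\}.
\]
We call $I\subseteq M(g)$ a \emph{$g$-cube} if $(z_i,y_i,g(z_i))_{i\in I}$ is a cube. Every singleton in $M(g)$ is a $g$-cube, as witnessed by $g^*$ and $g$.

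\begin{theorem}\label{thm:st}
With probability at least $1-1/m$, the following holds simultaneously for all $g\in\G$. The set $M(g)$ can be partitioned into at most $C\log(m)\log(mK)$ $g$-cubes and a remainder of size at most $8r(g)$.
\end{theorem}
\noindent See Appendix~\ref{app:st} for the proof.

For a binary class of VC dimension $D$, counting the points in each piece recovers the $\eps$-net theorem on the sample, up to a logarithmic factor. The theorem gives more, since it controls every subadditive function of the mistakes at once. In particular, a single teacher, trained with no knowledge of $\F$, is nearly optimal for every student class.

\section{Discussion}\label{sec:disc}

We have characterized the distribution-free value of helper covariates, up to logarithmic factors, for classification and least squares. In both problems, the price of not knowing the teacher is the complexity of the student on the cubes of the teacher class.

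Several questions remain. The logarithmic factors in Theorems~\ref{thm:cl} and~\ref{thm:sq} do not match, although Section~\ref{ens:log} shows that they cannot all be removed. The general lower bounds concern procedures that return a member of $\F$. For improper procedures we have Corollaries~\ref{cor:dim} and~\ref{cor:tri}, but no formula for every pair. Our models also do not require $Y-g^*(Z)$ to have conditional mean zero. The upper bounds remain valid under that further assumption, but they need not be sharp. Finally, we do not know whether a weighted least-squares fit can replace the min-max problem~\eqref{eq:tour}.

\appendix

\section{Calculations for the ensembles}\label{app:ens}

\paragraph{Section~\ref{ens:grid}:} A monotone class shatters exactly the antichains of its order, so $d=D=k$. The covariates of a set shattered by $\G$ can be listed so that both coordinates strictly increase. On such a set $\F$ is the class of thresholds, and hence $R(S)\asymp\sqrt{|S|}$.

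\paragraph{Section~\ref{ens:past}:} Give $D-2$ light helper values the label $+1$ and mass $1/(4m)$ each, and let $a$ be their total mass. Give the other two values opposite labels, with the negative one heavier by $a/2$. Then $\E Y=a/2$, which is also the excess risk of the constant $-1$. Consider the empirical minimizer that predicts $-1$ at all unobserved values. If a fraction $p$ of the light values is observed, its pseudo-responses have mean at most $(2p-\frac32)a$. Since $\E p\le\frac14$, this is negative with probability at least $\frac23$. The expected excess risk is thus at least $a/3\asymp D/m$.

\paragraph{Section~\ref{ens:log}:} A shattered set has at most one point per row, which gives $\Gamma_m\le2$. Let $Z$ be uniform and $m=2\lceil k^2\log(k)/4\rceil$. Let $\PP_0$ be the law of the data when every row has one uniformly placed negative entry. Define $\PP_j$ in the same way, except that row $j$ has none. Under $\PP_j$, selecting any row $\widehat\jmath\ne j$ costs $2/k^2$.

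Let $N_j$ count the unobserved entries of row $j$. Its mean is $(1+o(1))\sqrt k$, and its variance is at most its mean by negative correlation. On the event $\{N_j\ge4\}$ we have $d\PP_j/d\PP_0\le k/N_j\le k/4$. Therefore
\[
\frac1k\sum_j\PP_j(\widehat\jmath=j)\le\PP(N_1<4)+\frac14\le\frac12
\]
for large $k$. It follows that $\MM\ge k^{-2}\asymp\log(m)/m$.

\section{Proof of Theorem~\ref{thm:st}}\label{app:st}

\subsection{Main argument}

A \emph{partial concept} on a set $A$ is a map $c:A\to\{0,1,\star\}$. A class of partial concepts shatters $I\subseteq A$ if it realizes every pattern in $\{0,1\}^I$, and its VC dimension is the largest size of such a set. We need a net theorem for these classes. Results of this type are known~\cite{BCT,AHMW}; we prove the form that we use in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:net}
Let $\mathcal C$ be a class of partial concepts on a finite set $A$, with VC dimension $v\ge1$. There is a nonempty set $U\subseteq A$ with $|U|\le C_0v$ such that every $c\in\mathcal C$ that equals $1$ on $U$ has at most $|A|/8$ zeros.
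\end{lemma}

The idea is as follows. If a large set of mistakes contained no large cube, then a few values of the teacher would force most of those mistakes. It is very unlikely that a teacher with those values fits the training data, and there are few such short descriptions.

\paragraph{Step 1: excluding rare fingerprints.} A \emph{fingerprint} $F$ consists of a nonempty set $U\subseteq[m]$, one of the $K$ cells for each $i\in U$, and an integer $r\in\{0,\dots,m/2\}$. A function $g'$ \emph{matches} $F$ if $g'(z_i)$ lies in the prescribed cell for every $i\in U$. Define the event
\[
\mathcal B_F=\{T:\ \text{some }g'\in\G\text{ matches }F\text{ and has }r(g')\le r\}.
\]
Call $F$ \emph{rare} if $\PP(\mathcal B_F)\le(mK)^{-4|U|}$. There are at most $m(mK)^u$ fingerprints with $|U|=u$. Hence the probability that $\mathcal B_F$ occurs for some rare $F$ is at most $m\sum_{u\ge1}(mK)^{-3u}\le1/m$. For the rest of the proof, fix a realization of $T$ for which this does not happen.

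\paragraph{Step 2: finding a large cube.} Take any $g\in\G$ and any $A\subseteq M(g)$ with $|A|>8r(g)$. Let $v\ge1$ be the largest size of a $g$-cube in $A$. We claim that
\begin{equation}\label{eq:large}
|A|\le32C_0\,v\log(mK).
\end{equation}
Each $g'\in\G$ defines a partial concept on $A$. Its value at $i$ is $0$ if $g'$ fits $(z_i,y_i)$, is $1$ if $g'$ fits $(z_i,g(z_i))$, and is $\star$ otherwise. The first two cases are exclusive because $|g(z_i)-y_i|>2\sigma$. The shattered sets of this class are exactly the $g$-cubes in $A$, so its VC dimension is $v$.

Let $U$ be given by Lemma~\ref{lem:net}. Let $F$ consist of $U$, the cells containing $g(z_i)$ for $i\in U$, and $r=r(g)$. The function $g$ shows that our $T$ belongs to $\mathcal B_F$. So $F$ is not rare, and
\begin{equation}\label{eq:notrare}
\PP(\mathcal B_F)>(mK)^{-4C_0v}.
\end{equation}

Now hold $F$ and $A$ fixed, and consider any $T'\in\mathcal B_F$, with witness $g'$. Cells have diameter at most $\sigma$, so the partial concept of $g'$ equals $1$ on $U$. Thus $g'$ fits $(z_i,y_i)$ for at most $|A|/8$ indices $i\in A$. It fits all but $r$ of the pairs indexed by $T'$, so
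\[
|T'\cap A|\le|A|/8+r\le|A|/4.
\]
For a uniformly random half $T'$, the variable $|T'\cap A|$ is hypergeometric with mean $|A|/2$. Hoeffding's inequality therefore gives $\PP(\mathcal B_F)\le e^{-|A|/8}$. Comparison with~\eqref{eq:notrare} proves~\eqref{eq:large}.

\paragraph{Step 3: greedy removal.} Start from $A=M(g)$, and remove a largest $g$-cube as long as $|A|>8r(g)$. By~\eqref{eq:large}, each step removes at least a fraction $1/(32C_0\log(mK))$ of the remaining indices. The process stops within $C\log(m)\log(mK)$ steps. \qed

\subsection{Proof of Lemma~\ref{lem:net}}\label{app:net}

We first recall the disambiguation argument of~\cite{AHHM}. For a class $\mathcal D$ of partial concepts on $[u]$, let $s(\mathcal D)$ be the number of sets that it shatters, with $s(\emptyset)=0$. We claim that if $\mathcal D$ is nonempty, there is a family of at most
\begin{equation}\label{eq:disamb}
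\sum_{j\le\log_2s(\mathcal D)}\binom uj
\end{equation}
binary vectors such that each $c\in\mathcal D$ is \emph{extended} by one of them, meaning that the two agree wherever $c\ne\star$.

Write $\mathcal D_{t,b}=\{c\in\mathcal D:c(t)=b\}$. Neither $\mathcal D_{t,0}$ nor $\mathcal D_{t,1}$ shatters a set containing $t$, and if both shatter $I$, then $\mathcal D$ shatters $I\cup\{t\}$. Hence $s(\mathcal D)\ge s(\mathcal D_{t,0})+s(\mathcal D_{t,1})$. Given $c$, scan $t=1,\dots,u$, and let $b$ maximize $s(\mathcal D_{t,b})$ for the current class, with ties going to $0$. If $c(t)=1-b$, output $1-b$ and replace the current class by $\mathcal D_{t,1-b}$. Otherwise output $b$. The output extends $c$ and is determined by the set of replacement times. Each replacement at least halves $s$, which remains positive. This proves the claim.

Now let $u=C_0v$ for a large integer $C_0$. Suppose, for a contradiction, that every $U\subseteq A$ with $|U|\le u$ admits some $c_U\in\mathcal C$ that equals $1$ on $U$ and has more than $|A|/8$ zeros. Draw $i_1,\dots,i_u$ uniformly from $A$ and $\beta$ uniformly from $\{0,1\}^u$, all independently, and put $U=\{i_t:\beta_t=1\}$. Define a partial concept on $[u]$ by $c_\beta(t)=\beta_t$ if $c_U(i_t)=\beta_t$, and $c_\beta(t)=\star$ otherwise.

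Given $\beta$, the indices $i_t$ with $\beta_t=0$ are independent of $U$. So $c_\beta$ has at least $u/16$ zeros in expectation, and at least $u/32$ zeros with probability at least $1/32$. Fix $i_1,\dots,i_u$ so that this holds for at least a fraction $1/32$ of the vectors $\beta$, and call those vectors good.

Let $\mathcal D=\{c_\beta:\beta\text{ good}\}$. A set of positions shattered by $\mathcal D$ corresponds to distinct elements of $A$ shattered by $\mathcal C$, so $s(\mathcal D)\le(eu/v)^v$. Hence~\eqref{eq:disamb} is at most $2^{uH(\theta)}$, where $H$ is the binary entropy and $\theta=\log_2(eC_0)/C_0$.

On the other hand, suppose that a binary vector extends $c_\beta$ for a good $\beta$. It then has at least $u/32$ zeros, and $\beta$ vanishes at all of them, because $\beta_t=1$ implies $c_\beta(t)=1$. So one vector serves at most a fraction $2^{-u/32}$ of all $\beta$, and at least $2^{u/32-5}$ vectors are needed. For large $C_0$ this is a contradiction.

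Thus some $U$ with $|U|\le u$ has the required property. If it is empty, add any element of $A$. \qed

\section{Proof of Theorem~\ref{thm:cl}}\label{app:cl}

\subsection{Upper bound}

The objective in step 3 of Algorithm 1 differs by a constant from
\[
\widehat L(f)=P_n\ell(f,\gtil)+P_V\{\ell(f,Y)-\ell(f,\gtil)\}.
\]
Conditionally on the training half, $\widehat L(f)$ is unbiased for $L(f)$. Thus $\E\widehat L(\fhat)\le\min_\F L$, and so $\E\,\Ex(\fhat)\le\E\sup_f(L-\widehat L)(f)$. Since $\ell(a,y)=(1-ay)/2$, symmetrizing the two averages gives
\begin{equation}\label{eq:basic}
\E\,\Ex(\fhat)\le C\frac{\rho(n)}n+\frac4m\,\E R(M),
\end{equation}
where $R(M)$ refers to the family $(Z_i)_{i\in M}$. The bound $R(M)\lesssim\rho(|M|)$ and the concavity of $\rho$ now give~\eqref{eq:any}.

Let $N$ be the number of labeled indices with $Y_i\ne g^*(Z_i)$, so that $\E N\le\eta m$. Condition on the labeled data, and apply Theorem~\ref{thm:st} to the clean pairs $(Z_i,g^*(Z_i))$. Since $\gtil$ minimizes the training error, we have $r(\gtil)\le2N$. Moreover, $M$ is contained in the union of $M(\gtil)$ and the $N$ noisy indices.

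Hence, with probability at least $1-1/m$, the set $M$ is covered by $C\log^2m$ shattered sets and at most $17N$ further indices. On the remaining event, it is covered by $m$ shattered singletons and $N$ further indices. Subadditivity and Jensen's inequality yield
\[
\E R(M)\lesssim\Gamma_m\log^2m+\E\rho(17N)\lesssim\Gamma_m\log^2m+\rho(\eta m).
\]
Substituting into~\eqref{eq:basic} proves part (a).

\subsection{Lower bound}

It suffices to establish each of the three terms separately.

\paragraph{Oracle and noise terms:} We use the standard construction for Assouad's lemma. Let $\F$ shatter $x_1,\dots,x_d$; if $d=\infty$, use a sufficiently large finite value. Fix $\zeta\in\{-1,1\}^d$ and $\theta\le\frac12$. With probability $\lambda$, choose $j$ uniformly, set $X=x_j$, and draw $Y$ with mean $\theta\zeta_j$. Otherwise set $X=x_1$ and let $Y$ be a fair sign.

Any classifier $f$ has excess risk $(\lambda\theta/d)\,\#\{j:f(x_j)\ne\zeta_j\}$. For $N$ observations, neighboring values of $\zeta$ have Kullback--Leibler divergence at most $CN\lambda\theta^2/d$, even if the mixture component is revealed. With $\theta=c\min\{1,\sqrt{d/(\lambda N)}\}$, Assouad's lemma gives the lower bound $c\rho(\lambda N)/N$.

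For the oracle term, take $\lambda=1$ and $N=n+m\le2n$, and let $W$ be a function of $(X,Y)$ such that $g_0(X,W)=Y$. For the noise term, take $\lambda=\eta$. Use this same $W$ in the second component and a constant $W$ in the first. Then $g_0$ has error at most $\eta$. The law of $Z$ does not depend on $\zeta$, so we may take $N=m$.

\paragraph{Teacher term:} Let $S$ be shattered by $\G$, with $|S|\le m$ and $R(S)>1$. We will use Lemma~\ref{lem:hidden} from Appendix~\ref{app:aux}. First we choose a set $B\subset S$ to hold the unused probability mass, and a subclass $\F'$ whose members incur the same loss there.

\emph{Case 1: for some $z,z'\in S$, the product $f(x)f(x')$ is not constant over $\F$.} Then two students agree at one of these points and disagree at the other. Say that both equal $a$ at $x$. The three subclasses defined by $f(x')=1$, by $f(x)=a$ and by $f(x')=-1$ cover $\F$, and the second meets the other two. The Rademacher complexity of a union of two intersecting classes is at most the sum of their complexities, as one sees by centering at a common member. So one of the three, which we write as $\F'=\{f\in\F:f(x_0)=b\}$ with $z_0\in S$, has complexity at least $R(S)/3$ on $S$. Its complexity is unchanged when $z_0$ is removed. Take $B=\{z_0\}$, with label $b$.

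\emph{Case 2: otherwise.} On $S$, every student equals $f_1$ or $-f_1$, for some $f_1$. Take $\F'=\F$ and any two points $B=\{z_0,z_0'\}\subset S$, with labels $f_1(x_0)$ and $-f_1(x_0')$. Every student errs on exactly one of them. Also $R(S\setminus B)\ge R(S)-R(B)\ge R(S)-1$.

For $I\subseteq S\setminus B$ and $\eps\in\{-1,1\}^I$, give mass $1/(4m)$ to each pair $(z,\eps_z)$ with $z\in I$. Spread the remaining mass evenly over the labeled points of $B$. Since $S$ is shattered, some teacher has zero error under this law. In Case 1, members of $\F'$ have risk at most $\frac14$ and all other students have risk at least $\frac34$, so we may assume that the output lies in $\F'$. In both cases,
\[
L(f)=\text{const}-\frac1{8m}\sum_{z\in I}\eps_zf(z)\qquad\text{for }f\in\F'.
\]
The data depend on $\eps$ only through the points of $I$ that occur in the labeled sample, and each occurs with probability at most $\frac14$. Lemma~\ref{lem:hidden} gives $\MM\gtrsim(R(S)-1)/(m\log m)$. Taking the supremum over $S$ completes the proof. \qed

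\section{Proofs of the corollaries}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:dim}}

\paragraph{Upper bound:} By~\eqref{eq:any}, it suffices to construct a teacher with expected error $\bar\eta\lesssim\eta+D/m$. We use a one-inclusion rule in the manner of Long~\cite{Long}.

For a sequence of $k=m/2+1$ points, let $H_r\subseteq\{-1,1\}^k$ contain the labelings within Hamming distance $r$ of a labeling by $\G$. By Sauer's lemma, its VC dimension $v_r$ satisfies $2^{v_r}\le\binom{v_r}{\le D}\binom{v_r}{\le r}$, so $v_r\lesssim D+r$. The subgraph of the hypercube induced by a class of VC dimension $v$ has an orientation with all out-degrees at most $v$~\cite{HLW}. Fix such an orientation for each $H_r$, and orient each edge of the hypercube according to the first $H_r$ that contains it. A labeling at distance exactly $r$ from $\G$ then has out-degree at most $v_r+v_{r+1}$.

To predict, insert the test point at a uniformly random position in the training sequence. The training labels determine an edge, and we predict according to its head. By exchangeability, the error probability is $1/k$ times the expected out-degree of the true labeling. That labeling has expected distance at most $\eta k$ from $\G$, so $\bar\eta\lesssim\eta+D/m$.

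\paragraph{Lower bound:} The helper is active, and $\rho$ is subadditive. In view of Theorem~\ref{thm:cl}(b), it remains to prove the bound $c\rho(\min\{m,D\})/m$ for improper procedures.

Let $k\ge\max\{3,D/2\}$ helper values be shattered as in the statement. Put $s=\min\{k-2,m\}$, $d'=\min\{d,s\}$ and $b=\lfloor s/d'\rfloor$. Take $d'$ covariate values shattered by $\F$, and attach to them disjoint groups of $b$ helper values. Give each resulting point mass $1/(4m)$ and a random label. Split the remaining mass evenly between two unused helper values with opposite labels, attached to the first covariate value.

On these covariates $\F$ contains every classifier, so improper procedures gain nothing. A sum of $j$ random signs has expected absolute value between $\sqrt{j/3}$ and $\sqrt j$, and each label is observed with probability at most $\frac14$. Inequality~\eqref{eq:onestep} therefore gives the lower bound
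\[
\frac{d'}{8m}\big(\sqrt{b/3}-\sqrt{b/4}\big)\gtrsim\frac{\rho(s)}m .
\]
Finally, $s\ge\min\{D/6,m\}$. \qed

\subsection{Proof of Corollary~\ref{cor:tri}}

On a set shattered by $\G$, any two students differ at no more than $\Delta$ points, and $\F$ has VC dimension at most $d_*$. Hence $\Gamma_m\le2\Delta$ and $\Gamma_m\lesssim\sqrt{d_*m}$, which gives the upper bounds.

In case (iii), put the uniform law and random labels on $2m$ points shattered by both classes. The best student has risk zero, while every procedure has expected risk at least $\frac14$.

In case (ii), we adapt the argument of~\cite{BU}. Put the uniform law on $N$ points, shattered by $\G$, on which students $f$ and $f'$ always disagree. Draw a fair sign $b$. Label each point $z$ by $f(z)\zeta_z$, where the signs $\zeta_z$ are independent given $b$, with mean $b\theta$ and $\theta=c/\sqrt m$. The better of $f$ and $f'$ has expected risk at most $(1-\theta)/2$.

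The data reveal at most $m$ of the signs, so their laws under $b=1$ and $b=-1$ are within total variation distance $\frac12$. At an unobserved point, any prediction then has expected correlation at most $\theta/2$ with the label. The expected excess risk is thus at least $\theta/4-m/(2N)$. Let $N\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:sq}}\label{app:sq}

We use the facts (F1)--(F4) collected in Appendix~\ref{app:facts}.

\subsection{Main argument for the upper bound}

Let $f^*$ minimize the risk over $\F$, and write $h=f-f^*$ and $\bar h=[h]_{2\gamma}$. Convexity gives $\Ex(f)\ge Ph^2$. Condition on the training half. Without clipping, $Q(f,f^*)$ would have mean $\Ex(f)$. The clipping introduces a pointwise error of at most
\[
2|\xi|\,(|h|-2\gamma)_+\le h^2/4.
\]
So the mean of $Q(f,f^*)$ is at least $\frac14\Ex(f)+\frac12Ph^2$. It follows that $Q(f,f^*)\ge\frac14\Ex(f)-\Xi$ for all $f\in\F$, where $\Xi=\Xi_1+\Xi_2$ and
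\[
\Xi_1=\sup_f\Big\{(P-P_n)\big(h^2+2h(f^*-\gtil)\big)-\tfrac14Ph^2\Big\},\qquad
\Xi_2=\sup_f\Big\{2(P_V-P)(\xi\bar h)-\tfrac14P\bar h^2\Big\}.
\]
By the definition of $\fhat$ and the antisymmetry of $Q$,
\[
\tfrac14\Ex(\fhat)-\Xi\le Q(\fhat,f^*)\le\sup_{f'}Q(f^*,f')=\sup_{f'}\{-Q(f',f^*)\}\le\Xi .
\]
Thus $\Ex(\fhat)\le8\Xi$.

Apply (F3) with $\kappa=\frac18$, followed by (F1), to each term. For $\Xi_1$, the relevant functions of $h\in[-1,1]$ are $5$-Lipschitz, so (F2) gives $\E\,\Xi_1\lesssim\Psi_n/n$. For $\Xi_2$, the function $t\mapsto2\xi_it+t^2/8$ is $\frac52\gamma_i$-Lipschitz on $[-2\gamma_i,2\gamma_i]$. Hence
\begin{equation}\label{eq:xi2}
\E\,\Xi_2\le\frac{\E\,\Omega(V)}{2m},\qquad\text{where}\quad
\Omega(I)=\E_\eps\sup_f\sum_{i\in I}\big\{20\eps_i\gamma_i\bar h_i-\bar h_i^2\big\}.
\end{equation}

Call $I\subseteq V$ a \emph{block} if, for some $\tau$, we have $\gamma_i\in[\tau/2,\tau]$ for all $i\in I$, and the points $(Z_i)_{i\in I}$ carry a cube with all gaps at least $\tau/2$.

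\begin{lemma}\label{lem:block}
Every block satisfies $\Omega(I)\lesssim\Lambda_m\log^2(m/\sigma)$.
\end{lemma}

The function $\Omega$ is subadditive over disjoint sets, so it remains to partition $V$ into few blocks. The indices with $|\xi_i|\le2\sigma$ form one block with $\tau=2\sigma$. Indeed, take $a_i=g^*(Z_i)$ and $b_i=a_i\pm\sigma\in[-1,1]$; then $g^*$ fits every selection.

For the other indices, apply Theorem~\ref{thm:st} to the pairs $(Z_i,Y_i)$, noting that $r(\gtil)=0$. With probability at least $1-1/m$, these indices split into $C\log^2(m/\sigma)$ cubes with gaps $\gamma_i\in(2\sigma,2]$. Sorting the gaps dyadically splits each cube into $C\log(m/\sigma)$ blocks. On the remaining event, use at most $m$ singleton blocks. The expected number of blocks is thus at most $C\log^3(m/\sigma)$. Lemma~\ref{lem:block} and~\eqref{eq:xi2} now prove part (a).

\subsection{Proof of Lemma~\ref{lem:block}}

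Let $k$ be the fat-shattering dimension of $\F$ on $(X_i)_{i\in I}$ at scale $\tau/4$. Thus there are $k$ of these points and levels $s_i$ such that, for every sign vector $\zeta$, some $f\in\F$ has $\zeta_i(f(X_i)-s_i)\ge\tau/4$ at all of them. By convexity and the separation theorem, the restriction of $\F$ to these points contains the box $s+[-\tau/4,\tau/4]^k$. Use the corresponding subcube in~\eqref{eq:offset}, with $f_0=s$ and $f=s+\eps\tau/4$ on these points. This gives
\begin{equation}\label{eq:fat}
\Lambda_m\ge k\tau^2/16.
\end{equation}

For a class with range of length one, the sup-norm covering number at radius $\tau\le1$ on at most $m$ points is at most $2(4m/\tau^2)^{k\log_2(4em/(k\tau))}$ when $k\ge1$~\cite[Theorem 12.8]{AB}. It equals one if $k=0$ or $\tau>1$. Since $\tau\ge\sigma$, we can partition $\F$ into $N$ parts, with $\log N\lesssim k\log^2(m/\sigma)$, so that functions in the same part differ by at most $2\tau$ at each $X_i$. By (F4),
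\[
\Omega(I)\le\max_{\text{parts }\F'}\E_\eps\sup_{f\in\F'}\sum_{i\in I}\big\{20\eps_i\gamma_i\bar h_i-\tfrac12\bar h_i^2\big\}+C\tau^2\log N .
\]
The last term is at most $C\Lambda_m\log^2(m/\sigma)$, by~\eqref{eq:fat}.

Fix a part $\F'$, and let $f_0\in\F'$ minimize $\sum_i\bar h_i^2$. Denote its clipped values by $\bar h_{0,i}$. For $f\in\F'$, put $\delta_i=(f-f_0)(X_i)$. We have
\[
\delta_i^2\le4(\bar h_i^2+\bar h_{0,i}^2).
\]
This is immediate if neither value is clipped. Otherwise, the right side is at least $16\gamma_i^2\ge4\tau^2\ge\delta_i^2$. Summing and using the choice of $f_0$ gives $\sum_i\delta_i^2\le8\sum_i\bar h_i^2$.

Since $\bar h_i$ is a $1$-Lipschitz function of $\delta_i$, (F1) bounds the expectation for $\F'$ by
\[
\E_\eps\sup_{f\in\F}\sum_{i\in I}\big\{20\eps_i\gamma_i\delta_i-\tfrac1{16}\delta_i^2\big\}.
\]
Each $\gamma_i$ is at most twice the corresponding gap, so (F1) and (F2) bound this by $C\Lambda_m$. \qed

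\subsection{Lower bound}

Fix $f_0\in\F$ and write $h_i=(f-f_0)(x_i)$. In both constructions, the unused mass is placed at $(x_0,w_+,1)$, where every student has the same loss.

\paragraph{Oracle term:} Take at most $n$ points $x_i$, and any subset $I$ of their indices. Select each $i\in I$ with probability $1/(4n)$. Given $i$, set $X=x_i$, draw $Y\in\{-1,1\}$ with mean $f_0(x_i)+\eps_i/2$, and let $W$ be the conclusive value with the sign of $Y$. Every teacher fits this law, and
\[
L(f)=\text{const}-\frac1{4n}\sum_{i\in I}\{\eps_ih_i-h_i^2\}.
\]
Each index is selected in the combined sample with probability at most $\frac12$. Lemma~\ref{lem:hidden} gives $\MM\gtrsim\Psi_n/(n\log n)$.

\paragraph{Teacher term:} Take a cube with at most $m$ indices, with gaps $\gamma_i$ and midpoints $s_i$, and any subset $I$ of its indices. Select each $i\in I$ with probability $1/m$. Given $i$, output $(z_i,s_i+\eps_i\gamma_i/2)$ with probability $\frac14$. Otherwise output $(x_i,w_\pm,\pm1)$, where the sign has mean $(4f_0(x_i)-s_i)/3\in[-1,1]$.

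The cube property places this law in the model. The mean response given $i$ is $f_0(x_i)+\eps_i\gamma_i/8$, so
\[
L(f)=\text{const}-\frac1m\sum_{i\in I}\{\eps_i\gamma_ih_i/4-h_i^2\}.
\]
The sign $\eps_i$ affects the data only if the first branch for index $i$ occurs in the labeled sample, which has probability at most $\frac14$. Lemma~\ref{lem:hidden} and (F2) give $\MM\gtrsim\Lambda_m/(m\log m)$. \qed

\section{Auxiliary results}\label{app:aux}

\subsection{A lower bound from hidden signs}

The one-step inequality below is close in spirit to the lower bound in~\cite{LRS}. Let $S$ be a finite nonempty set. For $i\in S$, let $u_i$ and $q_i\ge0$ be bounded functions on a subclass $\F'\subseteq\F$. Define
\[
\Phi(I)=\E\sup_{f\in\F'}\sum_{i\in I}\{\eps_iu_i(f)-q_i(f)\}.
\]

\begin{lemma}\label{lem:hidden}
Let $\alpha>0$. Suppose that for each $I\subseteq S$, the model contains laws indexed by $\eps\in\{-1,1\}^I$ with two properties.
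\begin{enumerate}
\item[(i)] For $f\in\F'$, the risk is a constant, which may depend on $\eps$, minus $\alpha\sum_{i\in I}\{\eps_iu_i(f)-q_i(f)\}$.
\item[(ii)] The data can be generated from $\omega$ and $(\eps_i)_{i\in O}$. Here $\omega$ is independent of $\eps$, and $O=O(\omega)\subseteq I$ contains each index with probability at most $\frac12$.
\end{enumerate}
Then the worst-case expected excess risk $e^*$ of any procedure with outputs in $\F'$ satisfies
\begin{equation}\label{eq:onestep}
e^*\ge\alpha\{\Phi(I)-\E\,\Phi(O)\}\qquad\text{for every }I\subseteq S.
\end{equation}
Moreover, $e^*\ge\alpha\,\Phi(S)/(3+\log_2|S|)$.
\end{lemma}

\begin{proof}
Draw $\eps$ uniformly and condition on $\omega$. The signs outside $O$ are independent of $\fhat$, and $q_i\ge0$. So the sum in (i), evaluated at $\fhat$, has conditional mean at most $\Phi(O)$. Its supremum over $\F'$ has mean $\Phi(I)$. This proves~\eqref{eq:onestep}.

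Now let $S_0=S$, and given $S_t$, draw $S_{t+1}$ from the law of $O$ for $I=S_t$. Then $\PP(S_t\ne\emptyset)\le2^{-t}|S|$, and $\Phi(\emptyset)=0$. Therefore
\[
\Phi(S)=\sum_{t\ge0}\E\{\Phi(S_t)-\Phi(S_{t+1})\}\le\frac{e^*}\alpha\sum_{t\ge0}\min\{1,2^{-t}|S|\}\le\frac{e^*}\alpha(3+\log_2|S|).\qedhere
\]
\end{proof}

\subsection{Standard facts about offset processes}\label{app:facts}

All sets and functions in the displayed bounds below are bounded.

\paragraph{(F1) Contraction.} If $\varphi_i$ is $\lambda_i$-Lipschitz, then for any function $B$ on a set of vectors $t$,
\[
\E\sup_t\Big\{\sum_i\eps_i\varphi_i(t_i)-B(t)\Big\}\le\E\sup_t\Big\{\sum_i\eps_i\lambda_it_i-B(t)\Big\};
\]
see~\cite[Theorem 7]{MZ}. In particular,~\eqref{eq:offset} is nondecreasing in each level.

\paragraph{(F2) Scaling.} Multiply the linear terms in~\eqref{eq:offset} by $\lambda$ and the quadratic terms by $\kappa\in(0,\lambda]$. The result is at most $\lambda^2/\kappa$ times the original value, for each $f_0$. To see this, replace $f$ by $f_0+(\kappa/\lambda)(f-f_0)\in\F$.

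\paragraph{(F3) Symmetrization.} For an empirical measure $P_k$ of independent draws from $P$, and functions $\phi_f$ and $q_f$,
\[
\E\sup_f\big\{(P_k-P)\phi_f-2\kappa Pq_f\big\}\le2\,\E\sup_fP_k\big\{\eps(\phi_f+\kappa q_f)-\kappa q_f\big\}.
\]
As in~\cite{LRS}, write the expression on the left as $(P_k-P)(\phi_f+\kappa q_f)-\kappa(P_k+P)q_f$. Replace $P$ by an independent empirical measure using Jensen's inequality, swap paired observations at random, and split the supremum.

\paragraph{(F4) Finite unions.} For sets of vectors $\mathcal T_1,\dots,\mathcal T_N$ and levels $0\le\lambda_i\le\lambda$,
\[
\E\max_j\sup_{t\in\mathcal T_j}\Big\{\sum_i\eps_i\lambda_it_i-\|t\|^2\Big\}\le\max_j\E\sup_{t\in\mathcal T_j}\Big\{\sum_i\eps_i\lambda_it_i-\tfrac12\|t\|^2\Big\}+8\lambda^2\log N .
\]
Indeed, Maurey's convex infimum-convolution inequality~\cite{Mau} implies that, for every convex $\phi$,
\[
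\E\exp\Big(\inf_u\big\{\phi(u)+\|\eps-u\|^2/16\big\}\Big)\le\exp\big(\E\,\phi(\eps)\big).
\]
Take $\phi(u)=\theta\sup_{t\in\mathcal T_j}\{\sum_iu_i\lambda_it_i-\frac12\|t\|^2\}$ with $\theta=1/(8\lambda^2)$. Minimizing over $u$ for each fixed $t$ shows that the infimum is at least $\theta\sup_{t\in\mathcal T_j}\{\sum_i\eps_i\lambda_it_i-\|t\|^2\}$. Summing over $j$ and applying Jensen's inequality gives the claim.

\end{document}
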